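\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title[A converse to the Brasselet-Sch\"urmann-Yokura conjecture]{A converse to the Brasselet-Sch\"urmann-Yokura conjecture on $L$-classes of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brasselet-Sch\"urmann-Yokura conjecture, now a theorem, forces the $L$-class of a projective rational homology manifold to be algebraic. We prove a converse. For a smooth projective variety $M$, every algebraic class $1+\ell_1+\ell_2+\cdots$ with $\ell_i\in H^{4i}(M;\Q)$ is the $L$-class of a finite cover of $M$ that is a rational homology manifold and has the rational cohomology of $M$ outside the middle degree. After multiplying $M$ by projective lines, the whole rational cohomology can be preserved. The main step is a construction of covers with Brieskorn singularities along Schubert varieties, whose signatures supply arbitrary denominators.
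\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{$L$-classes, from manifolds to rational homology manifolds}
The {\em Hirzebruch $L$-class} of a complex manifold $M$ with Chern roots $\alpha_i$ is
$$L^*(M)=\prod_i\frac{\alpha_i}{\tanh\alpha_i}\in H^{4*}(M;\Q).$$
It carries the same information as the rational Pontryagin classes, and for compact $M$ its degree is the signature $\sigma(M)$.

In \cite{Th}, R. Thom used signatures of preimages of points under maps to spheres to define a class $L^*(X)\in H^{4*}(X;\Q)$ for every closed oriented triangulated rational homology manifold $X$. In \cite{GM}, M. Goresky and R. MacPherson carried out this construction with intersection homology. They obtained a homology class $L_*(X)$ for every compact pure-dimensional complex variety, equal to $L^*(X)\cap[X]$ on rational homology manifolds.

In topology it is well understood which classes are $L$-classes. By J. Barge \cite{Ba} and D. Sullivan \cite{Su}, on a simply connected rational homotopy type with Poincar\'e duality of dimension at least five, the only obstructions come from the intersection form and the Pontryagin numbers. This paper studies the corresponding question for projective varieties.

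\subsection{Hirzebruch classes and the algebraicity of $L$-classes}
In \cite{BSY}, J.-P. Brasselet, J. Sch\"urmann and S. Yokura constructed the Hirzebruch transformation $T_{y,*}$ on relative Grothendieck groups of varieties. They conjectured the following statement for compact varieties, and J. Fern\'andez de Bobadilla and I. Pallar\'es proved the projective case.

\begin{teo}[\cite{FP}]\label{teo:BSY}
A projective variety $X$ that is a rational homology manifold satisfies $T_{1,*}(X)=L_*(X)$.
\end{teo}

This result has since been extended:
\begin{itemize}
\item[$-$] In \cite{FPS}, to compact rational homology manifolds.
\item[$-$] In \cite{AMS}, in the form $IT_{1,*}(X)=L_*(X)$ for the intersection Hirzebruch class, to compact toric varieties, Schubert varieties, surfaces and threefolds.
\item[$-$] In the recent preprint of S. Tan \cite{Tan}, to all compact pure-dimensional varieties, and to mixed Hodge modules.
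\end{itemize}

Hirzebruch classes are rational combinations of classes of subvarieties. Theorem \ref{teo:BSY} therefore gives an obstruction that has no counterpart in topology: the $L$-class of a projective rational homology manifold is algebraic. It is natural to ask whether there are further obstructions, such as inequalities, or bounds on denominators.

The closest earlier work that we know concerns particular families:
\begin{itemize}
\item[$-$] Signatures of ramified coverings are computed in \cite{Hi}.
\item[$-$] $L$-classes of finite quotients are computed in \cite{Za} and \cite{CMSS2}.
\item[$-$] The contribution of hypersurface singularities to Hirzebruch classes is expressed through Milnor fibres in \cite{CMSS1}.
\item[$-$] Singular varieties with the rational cohomology of a projective space are studied in \cite{Ko} and \cite{Li}.
\end{itemize}

\subsection{Main results}
We show that algebraicity is the only obstruction, in the following sense.

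\begin{teo}\label{main}
Let $M$ be a connected smooth projective variety of dimension $n\geq1$, and let $\ell=1+\ell_1+\ell_2+\cdots$ with $\ell_i\in H^{4i}(M;\Q)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The class $\ell$ is algebraic.
\item[(ii)] There are a normal projective rational homology manifold $X$ and a finite surjective morphism $\pi\colon X\to M$ such that $\pi^*\colon H^i(M;\Q)\to H^i(X;\Q)$ is bijective for $i\neq n$, and
$$L^*(X)=\pi^*\ell .$$
\item[(iii)] There are $s\geq0$, a normal projective rational homology manifold $X'$ and a finite surjective morphism $\pi'\colon X'\to M\times(\PP^1)^s$ such that $\pi'^*$ is an isomorphism in rational cohomology, and
$$L^*(X')=\pi'^*(\ell\times1).$$
\end{enumerate}
\end{teo}

The class $\ell$ is realized exactly, without passing to a multiple. The cover in (ii) can be taken Galois with abelian group. The proof gives no bound on its degree, on its middle Betti number, or on $s$. In particular, we do not determine the $L$-classes that occur on a single rational homotopy type fixed in advance. Some change of the middle cohomology in (ii) is unavoidable, since for even $n$ the signature $\sigma(X)=\deg\pi\int_M\ell$ can be arbitrarily large.

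Taking $\ell=1$ gives the following consequence.

\begin{cor}
Every connected smooth projective variety has a finite cover that is a rational homology manifold with vanishing Pontryagin classes and with the same rational cohomology outside the middle degree.
\end{cor}

A class $a\in H^{4i+2}(M;\Q)$ is a Hodge class, or is algebraic, exactly when $a\times[pt]\in H^{4i+4}(M\times\PP^1;\Q)$ is. So we also obtain:

\begin{cor}
The Hodge conjecture is true if, and only if, statement (iii) holds for every $M$ and every $\ell$ whose components are Hodge classes.
\end{cor}

The proof of Theorem \ref{main} rests on two results about covers of Grassmannians, which we now state.

\subsubsection{\textbf{\em Admissible covers}}
Let $M$ be as in Theorem \ref{main}. Take ample line bundles $A_1,\dots,A_s$ on $M$, integers $m_i\geq1$, and non-zero sections $f_i\in H^0(M,A_i^{\otimes m_i})$. The equations
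\begin{equation}\label{eq:cover}
x_i^{m_i}=f_i,\qquad i=1,\dots,s,
\end{equation}
define a subscheme $X$ of the total space of $A_1\oplus\dots\oplus A_s$. The projection $\pi\colon X\to M$ is finite, flat and generically \'etale, so $X$ is reduced, projective and of pure dimension $n$. The group $\Gamma=\prod\mu_{m_i}$ acts on $X$ with quotient $M$.

\begin{defi}
The cover (\ref{eq:cover}) is {\em admissible} if $X$ is a rational homology manifold. Its {\em ratio} is then the class $r(X)\in1+\bigoplus_{i\geq1}H^{4i}(M;\Q)$ defined by
$$\pi_*L_*(X)=\deg\pi\cdot r(X)\,L^*(M)\cap[M].$$
\end{defi}

For an integer $m\geq1$ and an odd prime $q$ not dividing $m$, set
\begin{equation}\label{eq:S}
S(m,q):=-\sum_{i=1}^{2m-1}\sum_{j=1}^{q-1}\sgn\cos\Big(\frac{i\pi}{2m}+\frac{j\pi}{q}\Big)\in\Z .
\end{equation}
Our first result changes the ratio by an explicit multiple of a Schubert class. It is proved in Section \ref{sec:key}.

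\begin{teo}\label{teo:key}
Let $\G$ be a Grassmannian with Pl\"ucker class $h$, and let $Z\subset\G$ be a Schubert variety of codimension $2k>0$. There is $q_0\geq2$ with the following property. For every prime $q>q_0$ and every $m\geq1$ not divisible by $q$, there are admissible covers $X$ and $X^\circ$ of $\G$ such that
$$\log r(X)-\log r(X^\circ)\equiv(-1)^{k+1}\,\frac{S(m,q)}{mq}\,[Z]\pmod{H^{>4k}(\G;\Q)}.$$
If $m=1$, then $r(X^\circ)$ is a polynomial in $h$.
\end{teo}

It is essential that $q_0$ does not depend on $m$. This lets us fix $q$ and run $m$ through the powers of any other prime.

\subsubsection{\textbf{\em Inverses and denominators}}
Ratios multiply under fibre products in general position, so they form a monoid. Our second result, proved in Section \ref{sec:grass}, determines this monoid for Grassmannians.

\begin{teo}\label{teo:grass}
Every class in $1+\bigoplus_{i\geq1}H^{4i}(\G;\Q)$ is the ratio of an admissible cover of $\G$.
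\end{teo}

We first prove that the logarithms of ratios satisfy no non-trivial homogeneous linear inequality, which makes the monoid a group. The numbers $S(m,q)/mq$ then provide all denominators. To pass from $\G$ to $M$ we pull back along general translates of classifying maps, a device going back to S. Bloch and D. Gieseker \cite{BG}.

\subsection{Background}\label{sec:background}
We write $T$ for $T_{1,*}\colon K_0(var/Y)\to H^{BM}_{2*}(Y;\Q)$, and $T(Y)$ for the image of the identity of $Y$. Besides Theorem \ref{teo:BSY}, we use the following facts.

\begin{enumerate}
\item[(a)] The homomorphism $T$ commutes with proper direct images, exterior products and restriction to open subsets. If $Y$ is smooth, then $T(Y)=L^*(Y)\cap[Y]$ \cite{BSY}.

\item[(b)] Let $\underline\Omega^p_Y$ be the graded pieces of the Du Bois complex, and put $mC(Y):=\sum_p[\underline\Omega^p_Y]\in G_0(Y)$. The component of $T(Y)$ in $H^{BM}_{2j}(Y;\Q)$ is $2^{-j}$ times that of $td_*(mC(Y))$ \cite{BSY}.

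\item[(c)] For a finite quotient $\pi\colon Y\to Y/\Gamma$ one has $\underline\Omega^p_{Y/\Gamma}=(\pi_*\underline\Omega^p_Y)^\Gamma$. On a variety with quotient singularities, $\underline\Omega^p$ is the sheaf of reflexive $p$-forms. The Du Bois complex of a product with a smooth variety is the exterior product of those of the factors. See \cite{DB} and \cite{CMSS2}.

\item[(d)] The Milnor fibre of $z_0^{a_0}+\dots+z_{2k}^{a_{2k}}$ has signature
$$\sum_{0<j_\nu<a_\nu}\sgn\sin\Big(\pi\sum_{\nu=0}^{2k}\frac{j_\nu}{a_\nu}\Big).$$
Its link is a rational homology sphere if none of the inner sums is an integer \cite{Br}.
\end{enumerate}

\subsection*{Conventions}
(i) Varieties are complex. Homology and cohomology have rational coefficients unless stated otherwise, and they are identified by Poincar\'e duality on smooth projective varieties. A class is {\em algebraic} if it is a $\Q$-linear combination of classes of subvarieties.

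(ii) We write $[Y]$ for $[Y\to M]\in K_0(var/M)$ inside the argument of $T$. Thus, for $Y$ proper over $M$, $T([Y])$ is the direct image of $T(Y)$. If $M$ is projective, then by resolution of singularities $K_0(var/M)$ is generated by the classes of smooth projective varieties over $M$.

(iii) The zero locus of a section $f$ is $V(f)$. A log resolution of a divisor is an isomorphism over its complement.

\section{Two identities for Hirzebruch classes}\label{sec:identities}

In this section we compute $T$ for cyclic covers with normal crossing branch locus and for transversal fibre products.

\begin{lem}\label{lem:cyclic}
Let $Y$ be a smooth variety, $A$ a line bundle on $Y$, and $f$ a section of $A^{\otimes m}$. Suppose that the divisor of $f$ is a reduced normal crossing divisor $D=D_1+\dots+D_e$, with each $D_i$ smooth and possibly empty. Put $a=c_1(A)$ and $d_i=c_1(\cO(D_i))$. Then the cover $\pi\colon X\to Y$ given by $x^m=f$ satisfies
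\begin{equation}\label{eq:cyclic}
\pi_*T(X)=\Big(1+\frac{\sinh((m-1)a)}{\sinh a\,\prod_i\cosh d_i}\Big)\cap T(Y).
\end{equation}
\end{lem}

\begin{proof}
The variety $X$ is normal with quotient singularities. We have
$$\pi_*\underline\Omega^p_X=\Omega^p_Y\oplus\bigoplus_{j=1}^{m-1}\Omega^p_Y(\log D)\otimes A^{-j}.$$
Indeed, this holds outside the singular locus of $D$ by \cite[Lemma 3.16]{EV}, and both sides are reflexive by (c). The residue sequence gives $[\Omega^1_Y(\log D)]=[\Omega^1_Y]+\sum_i(1-[\cO(-D_i)])$. Hence, in $K^0(Y)\otimes\Q$,
$$\sum_p[\Omega^p_Y(\log D)]=\sum_p[\Omega^p_Y]\cdot\prod_i\frac{2}{1+[\cO(-D_i)]}.$$
The normalization in (b) doubles all Chern roots and divides by $2^{\dim Y}$. Since $\sum d_i=ma$, the $j$-th summand contributes
$$e^{-2ja}\prod_i\frac{2}{1+e^{-2d_i}}\cap T(Y)=\frac{e^{(m-2j)a}}{\prod_i\cosh d_i}\cap T(Y).$$
Summing over $j$ gives (\ref{eq:cyclic}).
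\end{proof}

\begin{lem}\label{lem:transversal}
Let $\varphi\colon M\to N$, $Y'\to M$ and $Y\to N$ be morphisms of smooth projective varieties. Suppose that $Y'\to N$ and $Y\to N$ are transversal. Then, in $H^*(M)$,
$$T([Y'\times_NY])=T([Y'])\cdot\varphi^*\big(T([Y])/L^*(N)\big).$$
\end{lem}

\begin{proof}
The fibre product is smooth, and its tangent bundle has class $TY'+TY-TN$. By transversal base change, the direct image of its $L$-class in $Y'$ is the product of $L^*(Y')$ with the pullback of $T([Y])/L^*(N)$. Now apply the projection formula for $Y'\to M$.
\end{proof}

\section{Proof of Theorem \ref{teo:key}}\label{sec:key}

We begin with general properties of admissible covers. In Section \ref{subsec:construction} we construct $X$ and $X^\circ$, and in Section \ref{subsec:comparison} we compare their ratios.

\subsection{Admissible covers}\label{subsec:admissible}
Let $\pi\colon X\to M$ be a cover of the form (\ref{eq:cover}). We identify a character $\chi$ of $\Gamma$ with a tuple $(\chi_i)$, where $\chi_i\in\mu_{m_i}$. Let $D_\chi$ be the union of the $V(f_i)$ with $\chi_i\neq1$, and let $j_\chi\colon U_\chi\to M$ be the inclusion of its complement. Then
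\begin{equation}\label{eq:characters}
\pi_*\C_X=\bigoplus_\chi j_{\chi!}\cL_\chi ,
\end{equation}
where $\cL_\chi$ is a rank one local system on $U_\chi$. Its monodromy around a prime divisor $E$, on $M$ or on a smooth modification of $M$, is $\prod_i\chi_i^{\ord_Ef_i}$.

\begin{lem}\label{lem:criterion}
Suppose that $(Rj_{\chi*}\cL_\chi)_z=0$ for every $\chi$ and every $z\in D_\chi$. Then $X$ is admissible.
\end{lem}

\begin{proof}
The hypothesis says that $j_{\chi!}\cL_\chi=Rj_{\chi*}\cL_\chi$. So the costalk of this sheaf at $z$ is $0$ if $z\in D_\chi$, and is $\C[-2n]$ otherwise. By (\ref{eq:characters}), the sum $\bigoplus_{x\in\pi^{-1}(z)}H^*(X,X\setminus x;\C)$ is concentrated in degree $2n$. Its dimension equals that of the stalk $(\pi_*\C_X)_z$, which is the cardinality of $\pi^{-1}(z)$. Each summand is non-zero in degree $2n$, and hence is one-dimensional.
\end{proof}

\begin{lem}\label{lem:lefschetz}
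If $X$ is admissible, then $\pi^*\colon H^i(M)\to H^i(X)$ is bijective for $i\neq n$, and $L^*(X)=\pi^*(r(X)L^*(M))$.
\end{lem}

\begin{proof}
For $\chi\neq1$ the variety $U_\chi$ is smooth and affine, so $H^i_c(U_\chi;\cL_\chi)=0$ for $i<n$. By (\ref{eq:characters}), $\pi^*$ is injective, and it is bijective for $i<n$. Poincar\'e duality on $X$ and $M$ gives the case $i>n$.

The class $L^*(X)$ is $\Gamma$-invariant, so it equals $\pi^*c$ for some $c\in H^*(M)$. Taking direct images gives $c=r(X)L^*(M)$.
\end{proof}

\begin{lem}\label{lem:product}
Let $\G$ be a Grassmannian of subspaces of $\C^N$, and let $\varphi\colon M\to\G$ be a finite morphism. Let $\pi'\colon X'\to M$ and $\pi\colon X\to\G$ be admissible covers. For general $\gamma\in GL_N$, the fibre product $X_\gamma$ of $\gamma\varphi\pi'$ and $\pi$ is an admissible cover of $M$, and
$$r(X_\gamma)=r(X')\cdot\varphi^*r(X).$$
\end{lem}

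\begin{proof}
Pullback by $\gamma\varphi$ preserves ampleness, and for general $\gamma$ the sections defining $X$ have non-zero pullbacks. So $X_\gamma$ is of the form (\ref{eq:cover}).

The $X_\gamma$ are the fibres over $GL_N$ of
$$\mathcal X=\{(\gamma,x',x)\in GL_N\times X'\times X:\ \gamma\varphi\pi'(x')=\pi(x)\}.$$
By homogeneity of $\G$, the projection $\mathcal X\to X'\times X$ is a fibre bundle with smooth fibres. Hence $\mathcal X$ is a rational homology manifold. The map $\mathcal X\to GL_N$ is topologically locally trivial over a dense Zariski open set \cite[Corollaire 5.1]{Ve}. By the K\"unneth formula, its general fibre is a rational homology manifold.

Write $[X']$ and $[X]$ as integral combinations of classes of smooth projective varieties $Y'_a\to M$ and $Y_b\to\G$. For general $\gamma$, each $Y'_a$ is transversal to each $Y_b$ over $\G$, by Kleiman's theorem \cite{Kl}. Since $\gamma\varphi$ is homotopic to $\varphi$, Lemma \ref{lem:transversal} and bilinearity give
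$$T([X_\gamma])=T([X'])\cdot\varphi^*\big(T([X])/L^*(\G)\big).$$
We conclude by applying Theorem \ref{teo:BSY} to the three covers.
\end{proof}

\subsection{Two covers of the Grassmannian}\label{subsec:construction}
Fix a Schubert variety $Z\subset\G$ of codimension $2k>0$.

\begin{lem}\label{lem:plucker}
There is a Pl\"ucker coordinate $g\in H^0(\G,\cO(1))$ that vanishes on $Z$ and has non-zero differential at the general point of $Z$. At any point of $V(g)$ there are local coordinates in which $g$ is, up to a unit, the determinant of a square matrix whose entries are distinct coordinates.
\end{lem}

\begin{proof}
Consider the standard affine chart centred at the torus fixed point of the open cell of $Z$. Its coordinates are ratios of Pl\"ucker coordinates, and $Z$ is a proper coordinate subspace of it. This proves the first claim.

The divisor $V(g)$ consists of the subspaces $\Lambda$ for which $\Lambda\to\C^N/W$ is not bijective, where $W$ is a fixed subspace. Given such a $\Lambda$, put $\Lambda_0=\Lambda\cap W$. Choose splittings $\Lambda=\Lambda_0\oplus\Lambda_1$, $W=\Lambda_0\oplus W_1$ and $\C^N=\Lambda\oplus W_1\oplus C$. In the chart $\operatorname{Hom}(\Lambda,W_1\oplus C)$, the section $g$ is the determinant of the square block $\Lambda_0\to C$.
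\end{proof}

We now make three choices, in the following order.

\smallskip
\textsc{Step 1}. Fix a log resolution of $V(g)$. Choose a general $u\in H^0(\G,\cO(1))$. It does not vanish identically on $Z$, and on the resolution its divisor is smooth and forms a normal crossing divisor with the total transform of $V(g)$. For each $m\geq1$, let $B_m\to\G$ be the cover
$$x^m=g\,u^{m-1}.$$
It is smooth over the general point of $Z$. In $K_0(var/\G)$ write
\begin{equation}\label{eq:decomposition}
[B_m]=[Y_{m,0}]+\sum_{j\geq1}\epsilon_{m,j}[Y_{m,j}],\qquad \epsilon_{m,j}=\pm1.
\end{equation}
Here the sum is finite and all $Y_{m,j}$ are smooth and projective. The map $Y_{m,0}\to B_m$ is a resolution that is an isomorphism over the smooth locus, and for $j\geq1$ the variety $Y_{m,j}$ maps into the singular locus of $B_m$. In particular, for $j\geq1$ the image of $Y_{m,j}$ in $\G$ does not contain $Z$.

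\smallskip
\textsc{Step 2}. Choose $e\geq1$ such that $\mathcal I_Z^2(e)$ is globally generated. Take very general sections
$$f\in H^0(\G,\mathcal I_Z^2(e)),\qquad f^\circ\in H^0(\G,\cO(e)).$$
There are countably many $Y_{m,j}$, so Bertini's theorem applies to all of them at once. On each $Y_{m,j}$, the divisor of $f^\circ$ is smooth, and the divisor of $f$ is smooth outside the preimage of $Z$.

At a general point of $Z$, the section $f^\circ$ is non-zero. At such a point the quadratic part of $f$ is non-degenerate, both on the normal space of $Z$ and on its hyperplane $dg=0$.

Fix log resolutions of the four divisors $V(f)$, $V(fgu)$, $V(f^\circ)$ and $V(f^\circ gu)$. Let $q_0$ be an upper bound for $2$, for $e$, and for all the multiplicities of $f$ and $f^\circ$ on their respective resolutions. This number does not depend on $m$.

\smallskip
\textsc{Step 3}. Let $q>q_0$ be a prime not dividing $m$, and choose a general $v\in H^0(\G,\cO(q-e))$. On the $Y_{m,j}$ and on the four resolutions, its divisor is smooth and transversal to the smooth or normal crossing divisors of Step 2. Define covers of $\G$ by
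$$X:\quad x^m=gu^{m-1},\ \ y^q=fv,\qquad\qquad X^\circ:\quad x^m=gu^{m-1},\ \ y^q=f^\circ v.$$

\begin{propo}\label{prop:admissible}
The covers $X$ and $X^\circ$ are admissible.
\end{propo}

\begin{proof}
We treat $X$; the argument for $X^\circ$ is identical. Let $\chi=(\alpha,\beta)\in\mu_m\times\mu_q$ and $z\in D_\chi$. By Lemma \ref{lem:criterion}, it suffices to show that $(Rj_{\chi*}\cL_\chi)_z=0$.

A non-trivial rank one local system on a compact torus has no cohomology. By proper base change, the stalk therefore vanishes under the following condition:
\begin{enumerate}
\item[$(*)$] on some log resolution of $D_\chi$, every point over $z$ lies on a boundary component around which $\cL_\chi$ has non-trivial monodromy.
\end{enumerate}

\textsc{Case $\beta\neq1$ and $z\in V(fv)$}: Use the resolution of $V(f)$ if $\alpha=1$, and that of $V(fgu)$ otherwise. By the choice of $v$, it is a log resolution of $D_\chi$. Every point over $z$ lies on a component $E$ with $0<\ord_E(fv)<q$. The monodromy around $E$ is the product of an $m$-th root of unity and the primitive $q$-th root of unity $\beta^{\ord_E(fv)}$. It is non-trivial because $q\nmid m$, so $(*)$ holds.

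In all other cases we have $\alpha\neq1$ and $z\in V(gu)$, and $D_\chi=V(gu)$ near $z$.

\textsc{Case $u(z)=0$}: Use the resolution of $V(g)$ over a neighborhood of $z$. Every point over $z$ lies on the divisor of $u$, whose monodromy is $\alpha^{-1}\neq1$. So $(*)$ holds.

\textsc{Case $u(z)\neq0$}: Let $B$ be a small ball around $z$ in the coordinates of Lemma \ref{lem:plucker}. Multiplying the first row of the matrix by complex numbers of modulus one gives a free circle action on $B\setminus V(g)$. The monodromy along each orbit is $\alpha\neq1$. The Leray spectral sequence of the orbit map gives $H^*(B\setminus V(g);\cL_\chi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:key}}\label{subsec:comparison}
The difference between $X$ and $X^\circ$ is a Milnor class in the spirit of \cite{CMSS1}. We compute its leading term directly.

Let $W_j$ and $W_j^\circ$ be the covers of $Y_{m,j}$ given by $y^q=fv$ and by $y^q=f^\circ v$. By (\ref{eq:decomposition}), with $\epsilon_{m,0}=1$,
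$$\xi:=[X]-[X^\circ]=\sum_{j\geq0}\epsilon_{m,j}\big([W_j]-[W_j^\circ]\big)\in K_0(var/\G).$$
Put
$$\rho:=1+\frac{\sinh((q-1)h)}{\sinh h\,\cosh(eh)\cosh((q-e)h)}.$$
Lemma \ref{lem:cyclic} gives $T([W_j^\circ])=\rho\cdot T([Y_{m,j}])$, and hence $T([X^\circ])=\rho\cdot T([B_m])$. If $m=1$, then $B_m=\G$, so $r(X^\circ)=\rho/q$ by Theorem \ref{teo:BSY}. This is a polynomial in $h$.

Over $\G\setminus Z$, Lemma \ref{lem:cyclic} applies to $W_j$ as well and gives the same formula. So $T(\xi)$ restricts to zero in $H^{BM}_*(\G\setminus Z)$, and therefore comes from $H_*(Z)$. Since $Z$ is irreducible, there is $c\in\Q$ with
$$T(\xi)\equiv c\,[Z]\pmod{H^{>4k}(\G)}.$$
By Theorem \ref{teo:BSY} and Proposition \ref{prop:admissible}, we have $T(\xi)=mq\,(r(X)-r(X^\circ))L^*(\G)$. Thus $\log r(X)-\log r(X^\circ)\equiv\frac{c}{mq}[Z]$, and it remains to prove that
\begin{equation}\label{eq:c}
c=(-1)^{k+1}S(m,q).
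\end{equation}

Let $P\subset\G$ be a general linear section of dimension $2k$. It meets $Z$ transversally in $\deg Z$ general points. Apply Lemma \ref{lem:transversal} to smooth projective representatives of $\xi$. Since $T([P])/L^*(\G)$ has leading term $[P]$, we get
$$\deg T(\xi|_P)=c\deg Z .$$
For $j\geq1$ the image of $Y_{m,j}$ misses $Z\cap P$. So Lemma \ref{lem:cyclic} applies on all of $Y_{m,j}|_P$, and the $j$-th term of $\xi|_P$ contributes zero. Put $Y=Y_{m,0}|_P$, which is smooth and projective of dimension $2k$, and put $W=W_0|_P$ and $W^\circ=W_0^\circ|_P$. Then
\begin{equation}\label{eq:degree}
c\deg Z=\deg T(W)-\deg T(W^\circ).
\end{equation}

At a point of $Z\cap P$ we may take $z_1=gu^{m-1}$ as one of the local coordinates of $P$. By Step 2, both $fv$ and its restriction to $z_1=0$ have a non-degenerate critical point there. By the Morse lemma with parameters, we can choose the other coordinates so that
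$$fv=z_1^2\,w(z_1)+z_2^2+\dots+z_{2k}^2,\qquad w(0)\neq0.$$
Over this point $Y$ is given by $x^m=z_1$. Hence $W$ has exactly one point over each point of $Z\cap P$, with singularity
\begin{equation}\label{eq:brieskorn}
y^q=x^{2m}+z_2^2+\dots+z_{2k}^2 .
\end{equation}
Since $q\nmid 2m$, fact (d) shows that the link of (\ref{eq:brieskorn}) is a rational homology sphere. Since $\sin\big(\theta+\frac{(2k-1)\pi}{2}\big)=-(-1)^k\cos\theta$, it also shows that the Milnor fibre has signature $(-1)^kS(m,q)$. The other singularities of $W$ are quotient singularities.

For small $t\neq0$, let $W^t$ be the cover $y^q=(f+tf^\circ)v$ of $Y$. Its branch locus consists of two smooth transversal divisors, so $\deg T(W^t)=\deg T(W^\circ)$ by Lemma \ref{lem:cyclic}. Away from the points (\ref{eq:brieskorn}) the branch divisors have normal crossings also for $t=0$, so there they move by an isotopy. Thus $W^t$ is obtained from $W$ by replacing a conical neighborhood of each of these points by its Milnor fibre. Novikov additivity gives
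$$\sigma(W^t)=\sigma(W)+(-1)^kS(m,q)\deg Z .$$
Both $W$ and $W^t$ are projective rational homology manifolds. By Theorem \ref{teo:BSY}, their signatures are $\deg T(W)$ and $\deg T(W^t)$. Comparing with (\ref{eq:degree}) gives (\ref{eq:c}). \qed

\section{A computation in the cohomology of Grassmannians}\label{sec:grass}

Let $V=\bigoplus_{i\geq1}H^{4i}(\G)$, and let
$$\Sigma=\{\log r(X):\ X\to\G\text{ admissible}\}\subset V.$$
The set $\Sigma$ contains $0$. It is closed under addition by Lemma \ref{lem:product}, applied to $\varphi=\mathrm{id}$. Theorem \ref{teo:grass} is the statement $\Sigma=V$.

\subsection{Existence of inverses}
We use the expansions
$$\log\frac{\sinh x}{x}=\sum_{j\geq1}b_jx^{2j},\qquad \log\cosh x=\sum_{j\geq1}(4^j-1)b_jx^{2j},$$
where $b_j=(-1)^{j-1}\zeta(2j)/(j\pi^{2j})\neq0$.

\begin{lem}\label{lem:functional}
A linear form $\lambda\colon V\otimes\R\to\R$ that is non-negative on $\Sigma$ is zero.
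\end{lem}

\begin{proof}
We first show that $\lambda(h^{2j})=0$ for all $j\geq1$. Suppose not, and let $i$ be the largest index with $\lambda(h^{2i})\neq0$. We use two families of covers. Both are admissible, since they have at most quotient singularities.

By Lemma \ref{lem:cyclic}, the double cover branched along a smooth divisor of degree $2t$ has
$$\log r=\log\frac{\cosh^2(th)}{\cosh(2th)}=-\sum_{j\geq1}(4^j-1)(4^j-2)\,b_j\,t^{2j}h^{2j}.$$
Applying $\lambda$ and letting $t\to\infty$, we find $b_i\lambda(h^{2i})<0$.

By the same lemma, the triple cover branched along $3d$ general divisors of degree $t$ has $\log r=\sum_jc_j(d)\,t^{2j}h^{2j}$, where
$$\sum_{j\geq1}c_j(d)x^{2j}=\log\Big(\frac13+\frac{2\cosh(dx)}{3\cosh^{3d}x}\Big).$$
Substitute $x=z/d$ and let $d\to\infty$. The series $\cosh^{3d}(z/d)$ tends to $1$ coefficientwise. So the right hand side tends to
$$\log\frac{1+2\cosh z}{3}=\log\frac{\sinh(3z/2)}{3\sinh(z/2)}=\sum_{j\geq1}\frac{9^j-1}{4^j}\,b_jz^{2j}.$$
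Hence $c_i(d)$ has the sign of $b_i$ for large $d$. Fixing such a $d$ and letting $t\to\infty$, we find $b_i\lambda(h^{2i})>0$. This is a contradiction.

We now prove, by descending induction on $k\geq1$, that $\lambda$ vanishes on $H^{4k}(\G)$. Suppose that it vanishes in higher degrees, and let $Z$ be a Schubert variety of codimension $2k$. Apply Theorem \ref{teo:key} with $m=1$. We have $S(1,q)=q-1$ by (\ref{eq:S}), and $\lambda(\log r(X^\circ))=0$ by the first part of the proof. Therefore
$$0\leq\lambda(\log r(X))=(-1)^{k+1}\,\frac{q-1}{q}\,\lambda([Z]).$$
By Pieri's formula, $h^{2k}$ is a combination of all Schubert classes of codimension $2k$ with positive coefficients. Since $\lambda(h^{2k})=0$, every $\lambda([Z])$ vanishes. These classes span $H^{4k}(\G)$.
\end{proof}

\begin{propo}\label{prop:group}
The monoid $\Sigma$ is a subgroup of $V$.
\end{propo}

\begin{proof}
By Lemma \ref{lem:functional}, the convex cone generated by $\Sigma$ lies in no closed half-space, so it is all of $V\otimes\R$. Let $w\in\Sigma$. By Carath\'eodory's theorem, $-w$ is a non-negative combination of linearly independent elements of $\Sigma$. All these vectors are rational, so the coefficients are rational. Hence $-aw\in\Sigma$ for some integer $a\geq1$, and $-w=-aw+(a-1)w\in\Sigma$.
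\end{proof}

\subsection{Existence of denominators}

\begin{lem}\label{lem:denominators}
Let $p$ and $q$ be distinct primes, with $q$ odd. The $p$-adic valuations of the numbers $S(p^a,q)/(p^aq)$, for $a\geq0$, are not bounded below.
\end{lem}

\begin{proof}
For $0<\theta<1$ we have
$$-\int_0^1\sgn\cos\big(\pi(x+\theta)\big)\,dx=2\min(\theta,1-\theta).$$
Reading the sum over $i$ in (\ref{eq:S}) as a Riemann sum with step $1/2m$, we obtain
$$\lim_{m\to\infty}\frac{S(m,q)}{mq}=\frac2q\sum_{j=1}^{q-1}\frac{2\min(j,q-j)}{q}=1-\frac1{q^2}.$$
If the valuations were bounded below by $-b$, with $b\geq0$, all our numbers would lie in the closed set $\frac1{p^bq}\Z$. So would their limit. But the limit has denominator $q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:grass}]
We show, by descending induction on $k\geq1$, that $H^{4k}(\G)\subset\Sigma$. Suppose that this holds in higher degrees, and let $Z$ be a Schubert variety of codimension $2k$. By Proposition \ref{prop:group},
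$$J=\{c\in\Q:\ c\,[Z]\in\Sigma\}$$
is a subgroup of $\Q$. By Theorem \ref{teo:key} and the induction hypothesis, it contains $S(m,q)/mq$ for every prime $q>q_0$ and every $m$ not divisible by $q$.

Given a prime $p$, choose a prime $q>q_0$ different from $p$. By Lemma \ref{lem:denominators}, the $p$-adic valuation is unbounded below on $J$. A subgroup of $\Q$ with this property for every $p$ is $\Q$ itself. So $\Q\,[Z]\subset\Sigma$ for every $Z$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

(ii) $\Longrightarrow$ (i) and (iii) $\Longrightarrow$ (i). In case (ii), Theorem \ref{teo:BSY} gives
$$\deg\pi\cdot\ell=\pi_*L_*(X)=T([X]).$$
The right hand side is an integral combination of direct images of $L$-classes of smooth projective varieties. These are polynomials in Chern classes, so $\ell$ is algebraic. In case (iii), the same argument shows that $\ell\times1$ is algebraic, and we restrict to $M\times\{pt\}$.

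\medskip
(i) $\Longrightarrow$ (ii). The space of algebraic classes in $H^{2j}(M)$ is spanned by the classes $\ch_j(E)$ of algebraic vector bundles \cite[Example 15.2.16]{Fu}. Fix an ample line bundle $\cO_M(1)$. The class $\ch_j(E(t))$ is a polynomial in $t$, so $\ch_j(E)$ is a rational combination of its values at large integers $t$. For such $t$, the bundle $E(t)$ is globally generated and has ample determinant. It is therefore the pullback of the universal quotient bundle under a finite morphism to a Grassmannian.

The class $\log(\ell/L^*(M))$ is algebraic, and its components have positive degrees divisible by $4$. Consequently
$$\log\big(\ell/L^*(M)\big)=\sum_\nu\varphi_\nu^*w_\nu$$
for finitely many finite morphisms $\varphi_\nu\colon M\to\G_\nu$ and classes $w_\nu\in\bigoplus_{i\geq1}H^{4i}(\G_\nu)$. By Theorem \ref{teo:grass}, each $\exp(w_\nu)$ is the ratio of an admissible cover of $\G_\nu$. Start from the trivial cover of $M$ and apply Lemma \ref{lem:product} once for each $\nu$. The result is an admissible cover $\pi\colon X\to M$ with $r(X)=\ell/L^*(M)$.

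By Lemma \ref{lem:lefschetz}, $X$ has all the properties in (ii) except possibly normality. A rational homology manifold is locally irreducible, so the normalization of $X$ is a homeomorphism. It preserves the cohomology and the $L$-class, and the action of $\Gamma$ lifts to it. We replace $X$ by its normalization.

\medskip
(i) $\Longrightarrow$ (iii). Let $X$ be the cover just constructed, with group $\Gamma=\prod_{i=1}^s\mu_{m_i}$. Let $\Gamma$ act on $F=(\PP^1)^s$ by rotating each factor, and let $\kappa\colon F\to F/\Gamma\cong F$ be the quotient map. Put
$$X'=(X\times F)/\Gamma,$$
for the diagonal action. This is a normal projective rational homology manifold. It has a finite surjective morphism $\pi'\colon X'\to M\times F$ of degree $|\Gamma|$. Since $\Gamma$ acts trivially on $H^*(F)$, we have $H^*(X')=H^*(X)^\Gamma\otimes H^*(F)$. So $\pi'^*$ is an isomorphism.

By (c), decomposing into eigensheaves,
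$$\pi'_*\,mC(X')=\sum_\chi\big(\pi_*\,mC(X)\big)_\chi\boxtimes\big(\kappa_*\,mC(F)\big)_{\chi^{-1}}.$$
Consider one factor $\PP^1\to\PP^1$ of $\kappa$. The invariant parts of the direct images of $\cO$ and $\Omega^1$ are $\cO$ and $\cO(-2)$. Every other eigensheaf is a line bundle without cohomology, so it is $\cO(-1)$. Since $2[\cO(-1)]=[\cO]+[\cO(-2)]$, each $(\kappa_*\,mC(F))_{\chi^{-1}}$ equals $mC(F)$. Hence $\pi'_*\,mC(X')=\pi_*\,mC(X)\boxtimes mC(F)$.

Using (b), Theorem \ref{teo:BSY} and $L^*(F)=1$, we obtain
$$\pi'_*L_*(X')=\pi_*L_*(X)\times[F]=|\Gamma|\,(\ell\times1)\cap[M\times F].$$
As $\pi'^*$ is an isomorphism and $\deg\pi'=|\Gamma|$, it follows that $L^*(X')=\pi'^*(\ell\times1)$. \qed

\end{document}
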